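# Genus $g$ Zhu recursion by partial fractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the genus $g$ Zhu recursion of Tuite and Welby for vertex operator algebras, modules and intertwining operators. A partial fraction decomposition shows that a genus $g$ correlation function is the Poincaré series of finitely many of its own polar terms. The recursion is then read off from this formula. The proof uses neither infinite moment matrices nor sewing formulas for the Bers quasiform, and it does not assume that any correlation function converges.

## 1. Introduction

**Known results.** Zhu's recursion [Z] expresses a genus one $(n+1)$-point function of a vertex operator algebra (VOA) in terms of $n$-point functions. Gilroy and Tuite [GT] extended it to genus two. Tuite and Welby, building on [TW0], proved it in every genus, for VOAs [TW1, Theorem 4.2] and for intertwining operators [TW1, Theorem 5.2]. Their correlation functions are formal series in the Schottky sewing parameters. The coefficients of the recursion are the derivatives and quasiperiods of the Bers quasiform [Be] or, in weight one, of the differential of the third kind.

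Their proof has three stages.

1. Genus zero recursions and an adjoint relation give an infinite linear system whose entries are moments of a rational kernel.
2. The system is solved using shift and projection matrices and a Neumann series $(I-\widetilde A)^{-1}$.
3. The resulting matrix expressions are identified with the Bers quasiform and its quasiperiods. This uses two sewing formulas [TW1, Theorem 2.1 and Proposition 2.4] from the companion paper [TW2].

To my knowledge this is the only proof in this generality. Later work such as [TW3] quotes the result. For an actual meromorphic form, the analogous expansion follows from Cauchy's theorem [TW2, §3]. Applying that expansion to correlation functions requires their convergence, which is known for $C_2$-cofinite VOAs by a deep theorem of Gui [G]. The recent weight $\frac12$ residue argument of [Zu] likewise assumes analytic properties of the correlation functions.

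**What is new.** We prove a closed formula (Theorem 2): the correlation function is the Poincaré series of an explicit finite sum of its polar terms. The idea is to split the principal parts at the two ends of each handle asymmetrically. Each piece is then the pullback, by one Schottky generator, of all the pieces except the opposite one. Iterating this identity lists the reduced words of the Schottky group. This replaces the linear system and its solution. It also removes stage 3, since the answer is already a Poincaré series. The full recursion (Theorem 1) follows from a finite geometric sum and the residue theorem for rational functions.

**Credit.** The inputs in §3 are the standard genus zero expansion (cf. [FHL], [Z]) and the adjoint relation also used in [TW1]. The last step of §5 is the Ward identity of [TW1]. All three are proved here. The iteration is a form of the classical method of images (cf. [Bu]). Schottky Poincaré series appear in the physical Ward identities of Martinec [M] and Bernard [Ber].

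## 2. Statement

Write $f^{(j)}=\partial^{(j)}f=\partial^jf/j!$. Fix $g\ge1$ and $n\ge 0$, and put $I=\{\pm1,\dots,\pm g\}$.

### Correlation functions

Let $V$ be a VOA with an invariant bilinear form such that $\langle\mathbf 1,\mathbf 1\rangle=1$. A *module* means a $V$-module that is the direct sum of finite-dimensional $L(0)$-eigenspaces, with eigenvalues in $h+\mathbb Z_{\ge0}$ for some $h\in\mathbb C$. These hypotheses hold in [TW1]. We do not need the further assumptions made there on simplicity, irreducibility and fusion rules.

Fix a quasiprimary vector $u\in V$ of weight $N\ge1$, with $Y(u,x)=\sum_m u(m)x^{-m-1}$. The invariance of the form on $V$, and the definition of the contragredient of a module, both give

$$
\langle u(m)b',b\rangle=(-1)^N\langle b',u(2N-2-m)b\rangle .\tag{1}
$$

Let $s=n+2g$. Take modules $W_1,\dots,W_s$ and $M_0,\dots,M_s$ with $M_0=M_s=V$, and intertwining operators $\mathcal Y_i$ of type $\binom{M_{i-1}}{W_i\;M_i}$. For $v_i\in W_i$ put

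$$
\Phi(v_1,\dots,v_s)=\langle\mathbf 1,\mathcal Y_1(v_1,z_1)\cdots\mathcal Y_s(v_s,z_s)\mathbf 1\rangle .
$$

By the grading and lower truncation, $\Phi$ is a fixed monomial $\prod z_i^{\lambda_i}$ times an element of the field

$$
K=\mathbb C((z_1))\cdots((z_s)).
$$

This field contains $\mathbb C(z_1,\dots,z_s)$, by expansion for $|z_1|\gg\dots\gg|z_s|$.

Rename the variables $z_1,\dots,z_s$ as $y_1,\dots,y_n,w_1,w_{-1},\dots,w_g,w_{-g}$. For $a>0$, require the module at $w_{-a}$ to be the contragredient of the module at $w_a$. Let $b_a$ run over a homogeneous basis of the module at $w_a$, with dual basis $b_a'$. Put $b_{-a}=\rho_a^{\operatorname{wt}b_a}b_a'$, where $\rho_a=\rho_{-a}$ is an indeterminate. The genus $g$ correlation function is

$$
Z(v_1,\dots,v_n)=\sum_{b_1,\dots,b_g}\Phi(v_1,\dots,v_n,b_1,b_{-1},\dots,b_g,b_{-g}).
$$

Fix arbitrary $v_1,\dots,v_n$, and modify this sum in three ways:

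- $F(x)$ is obtained by inserting $Y(u,x)$ to the left of $\mathcal Y_1$;
- $Z_k^j$ is obtained by replacing $v_k$ with $u(j)v_k$, for $1\le k\le n$ and $j\ge0$;
- $X_a^m$ is obtained by replacing $b_a$ with $u(m)b_a$, for $a\in I$ and $m\in\mathbb Z$.

All these series share one monomial factor $\prod z_i^{\lambda_i}\prod\rho_a^{h_a}$, which we drop. Then $Z_k^j$ and $X_a^m$ lie in $K[[\rho]]=K[[\rho_1,\dots,\rho_g]]$, and $Z_k^j=0$ for large $j$.

### The coefficients

The Schottky group $\Gamma$ is freely generated by $\gamma_1,\dots,\gamma_g$, where

$$
\gamma_ax=w_{-a}+\frac{\rho_a}{x-w_a},\qquad \gamma_{-a}=\gamma_a^{-1}\qquad(a\in I).
$$

Its elements are the reduced words $\gamma=\gamma_{a_1}\cdots\gamma_{a_t}$, with $a_{i+1}\ne-a_i$. Write $|\gamma|=t$ and $\rho_\gamma=\rho_{a_1}\cdots\rho_{a_t}$. We have

$$
\gamma_a\xi-\gamma_a\eta=\frac{-\rho_a(\xi-\eta)}{(\xi-w_a)(\eta-w_a)},\qquad
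\gamma_a'(\xi)=\frac{-\rho_a}{(\xi-w_a)^2}.\tag{2}
$$

The Poincaré series of a function $f(\xi)$ is

$$
\mathcal P[f]=\sum_{\gamma\in\Gamma}f(\gamma x)\,\gamma'(x)^N .
$$

Define

$$
\psi(x,y)=\mathcal P\left[\frac1{\xi-y}\,\frac{D(y)}{D(\xi)}\right],\qquad D(y)=\prod_{\ell=0}^{2N-2}(y-A_\ell),
$$

where the points $A_\ell$ are chosen in one of two ways.

**(a)** $N\ge2$, $g\ge 2$, and the $A_\ell$ are distinct limit points of $\Gamma$. This gives the Bers quasiform. A limit point is $\lim_t\gamma_{a_1}\cdots\gamma_{a_t}x$ for a unique infinite reduced word. We keep these words fixed as the parameters vary.

**(b)** $N\ge1$, and the $A_\ell$ are constants different from the $w_a$. For $N=1$ this gives the differential of the third kind. It is also the choice made in [TW1] when $g=1$.

For a function $\varphi(y)$ and $a>0$, put

$$
\delta_a\varphi(y)=\varphi(y)-\varphi(\gamma_ay)\,\gamma_a'(y)^{1-N}.
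$$

The quasiperiods $\theta_a^\ell$ are defined by

$$
\delta_a\psi(x,y)=\sum_{\ell=0}^{2N-2}\theta_a^\ell(x)(y-w_a)^\ell .
$$

That the left side is such a polynomial is classical, and is reproved in §5. The forms $\Psi_N$ and $\Theta^\ell_{N,a}$ of [TW1, §§2.3–2.4] are $\psi\,dx^Ndy^{1-N}$ and $\theta_a^\ell\,dx^N$.

### The theorems

The correlation functions are formal in $\rho$, so the identities below are identities in the ring

$$
R=\mathcal O[(\rho_1\cdots\rho_g)^{-1}],\qquad \mathcal O=K(x)[[\rho]].
$$

Each Poincaré series stands for its Laurent expansion at $\rho=0$. In §6 we check that these expansions exist and can be computed term by term. That check involves no vertex algebra.

**Theorem 1 (Tuite–Welby recursion).**

$$
F(x)=\sum_{a=1}^g\sum_{\ell=0}^{2N-2}\theta_a^\ell(x)\,X_a^\ell+\sum_{k=1}^n\sum_{j\ge0}\partial_y^{(j)}\psi(x,y_k)\,Z_k^j .
$$

By (5) below, $X_a^\ell=\operatorname{Res}_{x=w_a}(x-w_a)^\ell F(x)$. Multiplying by $dx^N\prod_k dy_k^{\operatorname{wt}v_k}$ therefore gives [TW1, Theorem 5.2]. Taking every module to be $V\cong V'$ and every $\mathcal Y_i$ to be $Y$ gives [TW1, Theorem 4.2]. The versions for descendants $L(-1)^iu$ follow by differentiating in $x$.

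**Theorem 2.** We have $F=\mathcal P[H]$, where $H$ is the finite sum

$$
H(x)=\sum_{a=1}^g\sum_{\ell=0}^{2N-2}\frac{X_a^\ell}{(x-w_a)^{\ell+1}}+\sum_{k=1}^n\sum_{j\ge0}\frac{Z_k^j}{(x-y_k)^{j+1}} .
$$

## 3. Partial fractions

**Lemma 3.** Put

$$
P_i(x)=\sum_{j\ge0}\frac{\Phi(\dots,u(j)v_i,\dots)}{(x-z_i)^{j+1}},\qquad f=\sum_{i=1}^sP_i\in K(x).
$$

The expansion of $f$ at $\infty$ is $\langle\mathbf 1,Y(u,x)\mathcal Y_1(v_1,z_1)\cdots\mathcal Y_s(v_s,z_s)\mathbf 1\rangle$, and this is $O(x^{-2N})$. The expansion of $f$ at $z_i$ is $\sum_{m\in\mathbb Z}\Phi(\dots,u(m)v_i,\dots)(x-z_i)^{-m-1}$.

*Proof.* Write $Y(u,x)=u_+(x)+u_-(x)$, where $u_-$ contains the modes $u(m)$ with $m\ge0$. Taking residues in the Jacobi identity for an intertwining operator [FHL, §5.4] gives the usual commutator and normal ordering formulas:

$$
[u_\mp(x),\mathcal Y(v,z)]=\pm\sum_{j\ge0}\frac{\mathcal Y(u(j)v,z)}{(x-z)^{j+1}},
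$$

$$
\mathcal Y(u(-1-j)v,z)=u_+^{(j)}(z)\,\mathcal Y(v,z)+\mathcal Y(v,z)\,u_-^{(j)}(z)\qquad(j\ge0).
$$

The first is expanded in powers of $z/x$ for $u_-$, and of $x/z$ for $u_+$.

We have $u_-(x)\mathbf 1=0$. By (1) it follows that $\langle\mathbf 1,u(m)\,\cdot\,\rangle=0$ for $m\le2N-2$. This gives the bound $O(x^{-2N})$, and also $\langle\mathbf 1,u_+(x)\,\cdot\,\rangle=0$. Commuting $u_-(x)$ to the far right now gives the expansion at $\infty$.

Next apply the normal ordering formula to $\mathcal Y_i$. Commute $u_+^{(j)}(z_i)$ to the far left and $u_-^{(j)}(z_i)$ to the far right. The expansions that occur are those of $K$, so

$$
\Phi(\dots,u(-1-j)v_i,\dots)=\sum_{l\ne i}P_l^{(j)}(z_i).
$$

The right side is the $j$-th Taylor coefficient of $f-P_i$ at $z_i$. ∎

Each $\rho$-coefficient of $F$ is a finite sum of functions of this kind. Hence $F\in\mathcal O$, and the following hold coefficientwise in $\rho$:

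$$
F(x)=\sum_{a\in I}\sum_{m\ge0}\frac{X_a^m}{(x-w_a)^{m+1}}+\sum_{k=1}^n\sum_{j\ge0}\frac{Z_k^j}{(x-y_k)^{j+1}},\tag{3}
$$

$$
F(x)=O(x^{-2N})\quad\text{at }\infty,\tag{4}
$$

$$
F(x)=\sum_{m\in\mathbb Z}X_a^m(x-w_a)^{-m-1}\quad\text{at }w_a.\tag{5}
$$

The two ends of a handle are related by

$$
X_a^m=(-1)^N\rho_a^{\,m+1-N}X_{-a}^{2N-2-m}\qquad(a\in I,\ m\in\mathbb Z).\tag{6}
$$

Indeed, $u(m)$ raises weights by $N-1-m$, and by (1) its transpose is $(-1)^Nu(2N-2-m)$. Summing over dual bases, we get

$$
\sum_b\rho_a^{\operatorname{wt}b}\,u(m)b\otimes b'
=(-1)^N\rho_a^{\,m+1-N}\sum_b\rho_a^{\operatorname{wt}b}\,b\otimes u(2N-2-m)b'.
$$

This proves (6) for $a>0$. The case $a<0$ is the same equation solved for the other side.

From now on we use only (3)–(6).

## 4. Proof of Theorem 2

Put $m_a=2N-1$ for $a>0$ and $m_a=0$ for $a<0$, so that $m_a+m_{-a}=2N-1$. Define

$$
Q_a(x)=\sum_{m\ge m_a}\frac{X_a^m}{(x-w_a)^{m+1}}\in\mathcal O .
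$$

Then (3) reads

$$
F=H+\sum_{a\in I}Q_a.\tag{7}
$$

We first check that these functions can be evaluated on the orbit of $x$. For a nonempty reduced word $\gamma=\gamma_{a_1}\cdots\gamma_{a_t}$, induction on $t$ gives

$$
\gamma x-w_{-a_1}\in\rho_{a_1}\mathcal O^\times,\qquad \gamma'(x)\in\rho_\gamma\,\mathcal O^\times .
$$

Hence $H(\gamma x)\in(\rho_1\cdots\rho_g)^{1-2N}\mathcal O$ for every $\gamma$. If $\gamma_a\gamma$ is reduced, then $\gamma x-w_a$ is a unit of $\mathcal O$, so $Q_a(\gamma x)\in\mathcal O$.

Let $\xi=\gamma x$, with $\gamma_a\gamma$ reduced. The key identity is

$$
Q_a(\xi)=\gamma_a'(\xi)^N\Big(H+\sum_{c\ne-a}Q_c\Big)(\gamma_a\xi).\tag{8}
$$

To prove it, note that the function in parentheses is $F-Q_{-a}$. By (5), its Laurent expansion at $w_{-a}$ is $\sum_{m<m_{-a}}X_{-a}^m(x-w_{-a})^{-m-1}$. This has a pole of order at most $2N-1$, so we may substitute $\gamma_a\xi-w_{-a}=\rho_a/(\xi-w_a)$ into it. By (2) and (6), the right side of (8) becomes

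$$
\sum_{m<m_{-a}}\frac{(-1)^N\rho_a^{\,N-1-m}X_{-a}^m}{(\xi-w_a)^{2N-1-m}}
=\sum_{m<m_{-a}}\frac{X_a^{2N-2-m}}{(\xi-w_a)^{2N-1-m}} .
$$

This is $Q_a(\xi)$, because $m<m_{-a}$ is equivalent to $2N-2-m\ge m_a$.

Start from (7) and apply (8) repeatedly. The condition $c\ne-a$ says exactly that $\gamma_c\gamma_a\gamma$ is again reduced. After $t$ steps we obtain

$$
F(x)=\sum_{|\gamma|\le t}H(\gamma x)\,\gamma'(x)^N+\sum_{|\gamma|=t}\ \sum_{a:\ \gamma_a\gamma\text{ reduced}}Q_a(\gamma x)\,\gamma'(x)^N .
$$

The last sum lies in $(\rho_1,\dots,\rho_g)^{Nt}\mathcal O$. Letting $t\to\infty$ proves the theorem. ∎

## 5. Proof of Theorem 1

Suppose that $\varphi(y)$ satisfies $\delta_a\varphi=\sum_{\ell=0}^{2N-2}\varphi_a^\ell\,(y-w_a)^\ell$ for each $a>0$. Put

$$
\Lambda(\varphi)=\sum_{a=1}^g\sum_{\ell=0}^{2N-2}\varphi_a^\ell X_a^\ell+\sum_{k,j}\varphi^{(j)}(y_k)Z_k^j .
$$

This is linear in $\varphi$, and we must show that $\Lambda(\psi(x,\cdot))=F(x)$. Write $\psi(x,y)=\kappa(y)+p(y)$, where

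$$
\kappa(y)=\mathcal P\left[\frac1{\xi-y}\right],\qquad
p(y)=\mathcal P\left[\frac{D(y)-D(\xi)}{(\xi-y)\,D(\xi)}\right].
$$

Here $p$ is a polynomial in $y$ of degree at most $2N-2$.

**The term $\kappa$ gives $F$.** By (2),

$$
\frac1{\xi-y}-\frac{\gamma_a'(\xi)^N\gamma_a'(y)^{1-N}}{\gamma_a\xi-\gamma_ay}
=\frac1{\xi-y}\left(1-\Big(\frac{y-w_a}{\xi-w_a}\Big)^{2N-1}\right)
=\sum_{\ell=0}^{2N-2}\frac{(y-w_a)^\ell}{(\xi-w_a)^{\ell+1}} .
$$

Apply $\mathcal P$, and reindex the second term on the left by $\gamma_a\gamma\mapsto\gamma$. The left side becomes $\delta_a\kappa$. Thus

$$
\kappa_a^\ell=\mathcal P\big[(\xi-w_a)^{-\ell-1}\big].
$$

Also $\kappa^{(j)}(y_k)=\mathcal P[(\xi-y_k)^{-j-1}]$. Therefore $\Lambda(\kappa)=\mathcal P[H]$, which is $F$ by Theorem 2.

**The term $p$ gives $0$.** Taylor expansion of $p$ at $w_a$ and at $w_{-a}$ gives

$$
\delta_ap=\sum_{m=0}^{2N-2}\Big(p^{(m)}(w_a)(y-w_a)^m+(-1)^N\rho_a^{\,m+1-N}p^{(m)}(w_{-a})(y-w_a)^{2N-2-m}\Big).
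$$

By (6),

$$
\Lambda(p)=\sum_{a\in I}\sum_{m\ge0}p^{(m)}(w_a)X_a^m+\sum_{k,j}p^{(j)}(y_k)Z_k^j .
$$

This expression is $R$-linear in $p$, so it suffices to treat $p=y^i$ with $0\le i\le2N-2$. By (3), it is then the sum of the residues of $x^iF(x)$ at all its finite poles. That sum is zero, because $x^iF(x)=O(x^{-2})$ by (4).

Hence $\Lambda(\psi(x,\cdot))=\Lambda(\kappa)+\Lambda(p)=F(x)$. ∎

## 6. The Poincaré series expand term by term

It remains to justify the convention of §2. Every Poincaré series above is a finite combination of those in the following lemma. For $p$, the coefficients of the combination are polynomials in $y$ and the $A_\ell$. Some care is needed in case (a), because limit points depend on $\rho$ and can collide at $\rho=0$.

**Lemma 4.** Give $x$, $y$ and the $w_a$ distinct complex values, different from the $A_\ell$ in case (b). Let $f(\xi)$ be $(\xi-y)^{-m}$, $(\xi-w_a)^{-m}$ or $\xi^m/D(\xi)$, with $m\ge0$.

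For some integer $e$, independent of these values, $(\rho_1\cdots\rho_g)^e\,\mathcal P[f]$ is an absolutely and uniformly convergent series of holomorphic functions near $\rho=0$. The term indexed by $\gamma$ vanishes to order at least $|\gamma|$ at $\rho=0$. The $A_\ell$ are also holomorphic there. All Taylor coefficients are rational functions of $x$, $y$ and the $w_a$.

*Proof.* Take disjoint closed discs of radius $r<1$ centred at the given points, including the $A_\ell$ in case (b). Let $|\rho_a|<\varepsilon<r^2$ for all $a$. Then $\gamma_a$ maps every disc other than the one at $w_a$ into the disc at $w_{-a}$. So for a nonempty reduced word, $\gamma_{a_1}\cdots\gamma_{a_t}x$ is holomorphic in $\rho$, lies in the disc at $w_{-a_1}$, and has rational Taylor coefficients.

The same holds for limit points. Indeed, by (2), the $t$-th and $(t+1)$-st approximants differ by a function that is $O((\varepsilon/r^2)^t)$ and vanishes to order at least $t$ at $\rho=0$.

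Consider the centres, the points $\gamma x$ and the limit points. Call a function *tame* if it is the difference of two of these that lie in different discs, or the reciprocal of such a difference. Tame functions are holomorphic, have rational Taylor coefficients, and are bounded by a single constant independent of $\varepsilon$. Formula (2) and the definition of $\gamma_a$ give the following.

- $\gamma'(x)$ is $\pm\rho_\gamma$ times $2|\gamma|$ tame factors.
- $\gamma x-y$ is tame, and so is $\gamma x-A_\ell$ in case (b).
- $\gamma x-w_a$ is tame, or is $\rho_a$ times a tame function.
- In case (a), $\gamma x-A_\ell$ is $\pm\rho_{\sigma_\ell}$ times $2|\sigma_\ell|+1$ tame factors. Here $\sigma_\ell$ is the longest common initial segment of $\gamma$ and the word of $A_\ell$.

In case (a), choose $d$ so that no two of the words of the $A_\ell$ have the same first $d$ letters. At most one $\sigma_\ell$ then has length $\ge d$. Its monomial $\rho_{\sigma_\ell}$ divides $\rho_\gamma$, so it uses up at most one of the $N\ge2$ factors $\rho_\gamma$ in $\gamma'(x)^N$.

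In every case, therefore, there is an $e$ independent of $\gamma$ such that

$$
(\rho_1\cdots\rho_g)^ef(\gamma x)\,\gamma'(x)^N=\rho_\gamma\,G_\gamma,\qquad |G_\gamma|\le C^{|\gamma|+1}.
$$

Here $G_\gamma$ is holomorphic with rational Taylor coefficients, and $C$ is independent of $\gamma$ and $\varepsilon$. There are at most $(2g)^t$ words of length $t$, so the series converges absolutely and uniformly once $2gC\varepsilon<1$. ∎

By Weierstrass's theorem, the Laurent expansion of $\mathcal P[f]$ is the sum of the expansions of its terms, and each coefficient receives only finitely many contributions. The bounds are locally uniform in $y$, so we may also differentiate term by term in $y$. Thus the formal series of §§4–5 are the expansions of the analytic functions of §2, and the proofs are complete.

## References

[Be] L. Bers, Inequalities for finitely generated Kleinian groups, *J. Anal. Math.* 18 (1967), 23–41.

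[Ber] D. Bernard, On the Wess–Zumino–Witten models on Riemann surfaces, *Nucl. Phys. B* 309 (1988), 145–174.

[Bu] W. Burnside, On a class of automorphic functions, *Proc. London Math. Soc.* 23 (1891), 49–88.

[FHL] I. Frenkel, Y.-Z. Huang and J. Lepowsky, *On axiomatic approaches to vertex operator algebras and modules*, Mem. Amer. Math. Soc. 104 (1993), no. 494.

[G] B. Gui, Convergence of sewing conformal blocks, arXiv:2011.07450.

[GT] T. Gilroy and M. P. Tuite, Genus two Zhu theory for vertex operator algebras, arXiv:1511.07664.

[M] E. Martinec, Conformal field theory on a (super-)Riemann surface, *Nucl. Phys. B* 281 (1987), 157–210.

[TW0] M. P. Tuite and M. Welby, General genus Zhu recursion for vertex operator algebras, arXiv:1911.06596.

[TW1] M. P. Tuite and M. Welby, Genus $g$ Zhu recursion for vertex operator algebras and their modules, arXiv:2312.13717.

[TW2] M. P. Tuite and M. Welby, Some properties and applications of Bers quasiforms on Riemann surfaces, arXiv:2306.08404.

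[TW3] M. P. Tuite and M. Welby, Genus $g$ Virasoro correlation functions for vertex operator algebras, arXiv:2503.05553.

[Z] Y. Zhu, Modular invariance of characters of vertex operator algebras, *J. Amer. Math. Soc.* 9 (1996), 237–302.

[Zu] A. Zuevsky, Szegő quasiforms: a Schottky-scheme construction for vertex operator superalgebras, arXiv:2611.06446.
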